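\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\acc}{\times10^{-8}\;{\rm cm\;s^{-2}}}

\begin{document}
\title{A Sharp Limit on the Acceleration Produced by Finned Spacecraft Radiators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murphy attributed the anomalous acceleration of Pioneer 10/11 to waste
heat beamed by radiator fins, and placed the recoil efficiency between
$2/3$ and $1$. I show that the correct upper end of this range is
$8/(3\pi)=0.849$. The limit holds for gray, radiatively heated fins of
equal height standing upright on an isothermal panel of emissivity at
least $7/8$. The fins may have any layout, any depth and any mixture of
diffuse and specular reflection, and the sides may be open or closed.
The constant cannot be lowered. It also applies to two broad classes of
conducting fins. With Murphy's power budget the largest possible
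acceleration falls from $9.5$ to $8.0\acc$, which is below the value
that the fins were meant to explain.
\end{abstract}

\maketitle

\section{Introduction}

Anderson et al.\ \cite{anderson98} found that the tracking of Pioneer 10
and 11 calls for an unmodeled sunward acceleration of $8.5\acc$, and
they reported a similar signal for Ulysses. Murphy \cite{murphy} traced
both to heat from the electronics, which leaves each spacecraft on its
shaded side. A spacecraft of mass $m$ that rejects a power $P$ feels a
force $F$ along the radiator normal, with
\begin{equation}
a_P=\frac{F}{m}=\eta\,\frac{P}{mc}.
\end{equation}
The efficiency $\eta$ is the mean direction cosine $\mu$ of the escaping
radiation, measured from the normal. Spin about the normal averages out
the other components. A flat diffuse panel has $\eta=2/3$. For the
Pioneers, Murphy assumed a finned radiator and allowed any value between
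$2/3$ and $1$. His match to the data requires $\eta=0.90$.

The thermal explanation has since been established in a modified form.
Anderson et al.\ \cite{anderson99} replied that the Pioneers carry
louvers rather than fins, and that these were closed far from the Sun.
Katz \cite{katz} and Scheffer \cite{scheffer} included heat from the
radioisotope generators (RTGs). Numerical models of the whole spacecraft
now account for the anomaly within their errors
\cite{rievers,francisco,turyshev,modenini}. Each of these models gives
$\eta$ for one geometry, however. In the general theory of Toth and
Turyshev \cite{toth}, the only restriction on the efficiency of a heat
source is still $|\eta|\le1$.

Diffuse walls do beam radiation. Clausing \cite{clausing} found the
equivalent effect for molecules leaving a tube. It has been computed
numerically for tubes and slots \cite{richley} and for rough asteroid
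surfaces \cite{rozitis}. The closest rigorous work is that of Burdzy and
Tadi\'c \cite{burdzy}. They proved that light from a source deep in a
diffuse two-dimensional strip emerges collimated, while light from a
circular tube does not. To my knowledge, no bound below $1$ has been
given that holds for all channel shapes. I derive the best such bound
here.

The radiator I consider is a flat panel of area $A$ at uniform
temperature $T$, insulated behind. It is gray and diffuse, with
emissivity $\epsilon$, and I call its normal vertical. On it stand thin,
opaque, vertical fins of a common height $L$. Their footprint is any
finite collection of smooth arcs of finite length. This includes plate
fins, radial fins, honeycombs, and mazes with cells of very different
sizes. Each face of a fin is gray, emits diffusely, and reflects partly
diffusely and partly specularly. These properties may vary along the
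footprint and between the two faces, but not with height or angle of
incidence. Except in Sec.~\ref{sec:cond}, a fin conducts heat only
through its thickness, so each element radiates what it absorbs.

I call the radiator closed if it is surrounded by a rim of the same kind
that is insulated on the outside. Otherwise radiation can also leave
through the sides, and I assume that the panel is convex. I use
geometrical optics, with a cold and unobstructed sky.

For every such radiator with $\epsilon\ge7/8$, I will show that
\begin{equation}
\eta<\eta_*\equiv\frac{8}{3\pi}=0.8488\ldots,
\label{main}
\end{equation}
and that no smaller constant will do. Fins therefore raise the recoil
per watt by less than a factor $4/\pi$ over that of a bare panel. For a
closed radiator with a black panel I also prove $\eta\ge2/3$, and I
obtain a stronger upper limit in terms of the heat rejected.

\section{Photon Paths}

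I set $\sigma T^4=1$ and follow the energy in packets, which I call
photons. A packet absorbed by a fin whose faces have emissivities $e$
and $e'$ is emitted again at the same point, from the two faces in the
ratio $e:e'$. Each hit on a fin is thus either a mirror reflection or a
\emph{scattering}, after which the direction obeys the cosine law on one
of the faces. The probability of crossing the fin is $ee'/(e+e')$ from
either side. The process is therefore reciprocal: a bundle of paths and
its reverse carry equal flux when lit with equal radiance. In particular,
the panel irradiates no fin element with a flux above $1$, so the mean
number of hits per photon is finite.

Let $\psi$ be the elevation of a ray. Then $\mu=\sin\psi$, and its slope
is $t=\tan\psi$. Photons leave the panel with $t>0$ and the distribution
\begin{equation}
d\lambda=2\mu\,d\mu=\pi t\,p(t)\,dt,\qquad
p(t)=\frac{2}{\pi(1+t^2)^2}.
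\label{lambda}
\end{equation}
On a fin the cosine law reads
$\pi^{-1}\cos^2\psi\cos\phi\,d\psi\,d\phi$, where $\phi$ is the azimuth
from the fin normal. After a scattering, the slope therefore has density
$p$ on the whole real line and is independent of the azimuth. A mirror
reflection does not change the slope. Direct integration gives
\begin{equation}
\frac{\int\mu t\,d\lambda}{\int t\,d\lambda}=\eta_*,\qquad
\frac{\int_0^\infty\mu p\,dt}{\int_0^\infty p\,dt}=\frac{\eta_*}{2}.
\label{means}
\end{equation}

I call the horizontal projection of a path its \emph{track}. The track
can be generated first, as if the fins extended indefinitely up and
down, and the slopes can be drawn afterwards. The scatterings divide it
into legs of lengths $\ell_0,\ell_1,\ldots$, where a leg may contain
mirror reflections. A leg that meets no further scattering has infinite
length. This includes any leg that leaves the convex panel, since it
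cannot return. Given the track, the height performs a walk with
independent steps $\ell_nt_n$. The photon escapes with $\mu>0$, through
the top or the side, exactly when this walk reaches $L$ before it
returns to $0$.

Fix the track. Let $J(z)$ be the probability of upward escape when the
first scattering is at height $z$, with $J=0$ for $z\le0$ and $J=1$ for
$z\ge L$. The central fact is that $J$ is nondecreasing and subadditive,
\begin{equation}
J(z+z')\le J(z)+J(z'),
\label{sub}
\end{equation}
whatever the lengths $\ell_n$ may be. The analogous property of a
renewal function is classical, but here the steps are not identically
distributed and there are two boundaries.

To prove this, call a function admissible if it is nondecreasing, takes
the stated values outside $(0,L)$, and obeys Eq.~(\ref{sub}) for all real
$z,z'$. Given the first two properties, only $z,z'\in(0,L)$ need to be
checked. The function $J_*$ that equals $1/2$ on $(0,L)$ is admissible.
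It is the escape probability on an infinite leg. For admissible $H$,
define
\begin{equation}
K_\ell H(z)=\int H(z+\ell t)\,p(t)\,dt,\qquad 0<z<L,
\end{equation}
with the values $0$ and $1$ outside. This function is nondecreasing. If
$z+z'\ge L$, the symmetry of $p$ gives
\begin{align}
K_\ell H(z)+K_\ell H(z')
&=\langle H(z+\ell t)+H(z'-\ell t)\rangle\nonumber\\
&\ge H(z+z')=1.
\end{align}

If $z+z'<L$, I use two correlated slopes $t,t'$ such that $t$, $t'$ and
$t+t'$ all have density $p$. Couplings of this type are known for
symmetric unimodal distributions \cite{ruschendorf}, and here one can be
written down. The isotropic planar density
$(3/2\pi)(1+|{\bf X}|^2)^{-5/2}$ has marginal $p$ along every unit
vector. Let $t$ and $t'$ be the components of ${\bf X}$ along two unit
vectors $120^\circ$ apart, whose sum is again a unit vector. Averaging
\begin{equation}
H\big(z+z'+\ell(t+t')\big)\le H(z+\ell t)+H(z'+\ell t')
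\end{equation}
gives Eq.~(\ref{sub}) for $K_\ell H$, which is therefore admissible.

Finally, $J$ is the limit of $K_{\ell_1}\cdots K_{\ell_n}J_*$, with the
product stopped before the first infinite leg. The limit counts an
endless walk as half an escape, which is harmless because such paths
have probability zero. Limits preserve admissibility, and this proves
Eq.~(\ref{sub}).

I also need the distribution of $\ell_0$ when the starting point $y$ is
uniform on the panel. Extend the first leg backward from $y$, with the
same reflection probabilities, to the preceding scattering or to the
edge of the panel. Let $\Lambda$ be its full length. The measure
$d^2y\,d\phi$ is preserved by straight motion and mirror reflection, and
the product of reflection factors along the leg does not depend on where
$y$ lies. Hence $y$ is uniform along the leg. (Legs that are infinite
only in the backward direction have zero weight, since the total weight
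is finite.) We may thus write $\ell_0=v\Lambda$, where $v$ is uniform on
$(0,1)$ and independent of $\Lambda,\ell_1,\ell_2,\ldots$. A photon with
initial slope $t$ escapes upward with probability
\begin{equation}
g(vt),\qquad g(u)=J(\Lambda u).
\label{g}
\end{equation}
If $\ell_0=\infty$, I put $g=1$. In either case $g$ is nondecreasing and
subadditive for $u>0$, with values in $[0,1]$.

\section{Black Panels}

Consider a photon emitted at $y$ and followed until it escapes or
returns to the panel. Let $\tau(y)$ and $\delta(y)$ be the probabilities
that it escapes upward and downward. In a closed radiator $\delta=0$.
Define
\begin{equation}
\begin{aligned}
S(y)&=\langle(\eta_*-\mu_{\rm out})\,{\bf 1}_{\rm up}\rangle,\\
S_0(y)&=\langle(\eta_*-\mu_{\rm in})\,{\bf 1}_{\rm up}\rangle.
\end{aligned}
\end{equation}
Here $\mu_{\rm in}$ and $\mu_{\rm out}$ are the initial and final
direction cosines, and ${\bf 1}_{\rm up}$ selects upward escapes. I will
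prove
\begin{equation}
\int S\;\ge\;\int S_0\;\ge\;\gamma\int\tau^2,
\label{key}
\end{equation}
where the integrals run over the panel and
$\gamma=4(1-\eta_*)/\pi^2=0.06126\ldots$.

For the first inequality, I divide the upward escapes into three
classes. The first consists of paths that reach height $L$ above the
panel. Reversing such a path and reflecting it in the plane $z=L/2$
gives another path of the same class and the same weight, with
$\mu_{\rm in}$ and $\mu_{\rm out}$ exchanged. This class contributes
equally to $\int S$ and $\int S_0$. So does the second class, the paths
that leave through the side without scattering, because they have
$\mu_{\rm out}=\mu_{\rm in}$.

The third class leaves through the side after scattering. Suppose the
last scattering is at height $z$, with a length $d$ of track left before
the edge. The final slope then has density $p$ restricted to
$0<t<(L-z)/d$. By Eq.~(\ref{means}), the mean of $\mu_{\rm out}$ is at
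most $\eta_*/2$. At the other end of the path, the first scattering is
at height $h=v\Lambda t$, and
$dv\,d\lambda=(\pi/\Lambda)\,p(t)\,dh\,dt$ on $t>h/\Lambda$. The later
history depends on $v$ and $t$ only through $h$. Given that history, the
initial slope has density $p$ restricted to $t>h/\Lambda$, so the mean
of $\mu_{\rm in}$ is at least $\eta_*/2$. This proves
$\int S\ge\int S_0$.

For the second inequality, put
\begin{equation}
\begin{aligned}
q(v)&=\int g(vt)\,d\lambda,\\
s(v)&=\int(\eta_*-\mu)\,g(vt)\,d\lambda .
\end{aligned}
\end{equation}
By Eq.~(\ref{g}), $A^{-1}\int S_0$ is the average over tracks of
$\int_0^1s\,dv$. Also, $\tau(y)$ is the conditional mean of $q$ given
$y$. By Jensen's inequality, $A^{-1}\int\tau^2$ is at most the average
of $\int_0^1q^2dv$. It is therefore enough to show that
\begin{equation}
\int_0^1s\,dv\ge\gamma\int_0^1q^2\,dv .
\label{leg}
\end{equation}

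I first reduce Eq.~(\ref{leg}) to the ramps $g_b(u)=\min(bu,1)$. Let
$W(u)=\int_0^ug$. Integrating $g(u)\le g(u')+g(u-u')$ over $0<u'<u$
gives $ug\le2W$, so $W/u^2$ is nonincreasing. Equation~(\ref{lambda})
gives
\begin{align}
\int_0^vq(v')\,dv'&=\frac{\pi}{v}\int_0^\infty W(u)\,p(u/v)\,du,
\label{qW}\\
\int_0^1s\,dv&=\pi\int_0^\infty[\eta_*-\mu(u)]\,W(u)\,p(u)\,du,
\label{sW}
\end{align}
with $\mu(u)=u/\sqrt{1+u^2}$. Choose $b\in[0,\infty]$ so that
$\int_0^1q_b=\int_0^1q$, where the subscript refers to the ramp. Then
$E=W-W_b$ satisfies $\int Ep\,du=0$.

For $u\le1/b$ the ratio $E/u^2=W/u^2-b/2$ is nonincreasing, and for
$u\ge1/b$ we have $E'=g-1\le0$. Thus $E\ge0$ up to some $u_0$ and
$E\le0$ beyond it. For every bounded nonincreasing function $\omega$,
\begin{equation}
\int Ep\,\omega\,du=\int Ep\,[\omega-\omega(u_0)]\,du\ge0 .
\end{equation}
The choice $\omega=\eta_*-\mu$ yields
\begin{equation}
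\int_0^1s\,dv\ge\int_0^1s_b\,dv .
\label{ramp}
\end{equation}
The choice $\omega=p(u/v)/p(u)$, which decreases with $u$ when $v<1$,
yields $\Delta(v)\equiv\int_0^v(q-q_b)\ge0$. Since $\Delta$ vanishes at
$0$ and $1$, and $q+q_b$ is nondecreasing,
\begin{equation}
\int_0^1(q^2-q_b^2)\,dv=-\int_0^1\Delta\,d(q+q_b)\le0 .
\end{equation}
Passing to the ramp can thus only lower the left side of
Eq.~(\ref{leg}) and raise the right side.

For a ramp, $q_b$ and $s_b$ depend only on $x=bv$. Write $x=\cot\chi$
and $k=\sin\chi$, and set
\begin{equation}
N=\int_0^\chi\sin^2\psi\,d\psi,\qquad
M=\frac1N\int_0^\chi\sin^3\psi\,d\psi .
\end{equation}
Because $t\,d\lambda=2\sin^2\psi\,d\psi$, we have $dq_b/dx=2N$ and
$ds_b/dq_b=\eta_*-M$. At $x=0$ the quantities $q_b$, $s_b$ and
$ds_b/dq_b$ all vanish. Using $d\chi/dx=-k^2$ and
$dM/d\chi=k^2(k-M)/N$, I find
\begin{equation}
\frac{d^2s_b}{dq_b^2}=\frac{k^4(k-M)}{2N^2}.
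\label{curv}
\end{equation}
The substitution $\sin\psi=k\xi$ gives
\begin{equation}
N=k^3\int_0^1\frac{\xi^2\,d\xi}{\sqrt{1-k^2\xi^2}}\le\frac{\pi k^3}{4},
\end{equation}
and $M/k$ is the mean of $\xi$ under the same weight. The ratio of this
weight to its form at $k=1$ decreases with $\xi$. Hence $M/k$ is at most
its value at $k=1$, which is $\eta_*$. The right side of
Eq.~(\ref{curv}) is therefore at least $8(1-\eta_*)/(\pi^2k)\ge2\gamma$.
Two integrations give $s_b\ge\gamma q_b^2$. This proves
Eqs.~(\ref{leg}) and (\ref{key}).

For a black panel $P=\int(\tau+\delta)$. Photons that escape downward
have $\eta_*-\mu>\eta_*$, so
\begin{equation}
\eta_*P-cF\ge\gamma\int\tau^2+\eta_*\int\delta>0 .
\label{black}
\end{equation}
The last inequality is strict because sufficiently steep rays escape
directly. This is Eq.~(\ref{main}) for $\epsilon=1$.

More can be said if the radiator is closed, since only the first class
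of paths occurs. The escaping slopes are then distributed as
$(\bar W/t)\,d\lambda$, where the bar denotes the average over tracks.
The factor $\bar W/t$ is nondecreasing, and so
\begin{equation}
2/3\le\eta<8/(3\pi).
\label{bracket}
\end{equation}
The lower value is approached as $L\to0$.

The average $\bar g$ is also nondecreasing and subadditive, so
Eq.~(\ref{ramp}) applies to it. A ramp transmits the power
$x\arctan(1/x)$ and the momentum
$\frac23[1+2x-(1+2x^2)/\sqrt{1+x^2}]/c$. Let $f=P/(A\sigma T^4)$ be the
heat rejected relative to the bare panel. Averaging over $0<x<b$ gives
\begin{equation}
\begin{aligned}
\eta&\le\frac{2}{3f}\left(1+b-\sqrt{1+b^2}\right),\\
f&=\frac12\left(1+b\arctan\frac1b-\frac{\arctan b}{b}\right).
\end{aligned}
\label{trade}
\end{equation}
At $b=1$ we have $f=1/2$ and $\eta\le\frac43(2-\sqrt2)\simeq0.781$. The
same limit holds for every $f\ge1/2$, as one sees by applying the
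comparison to $\bar g/(2f)$.

\section{Gray Panels}

A gray panel reflects some of the returning photons, so the flux $B(y)$
leaving it is not uniform. It satisfies $B=\epsilon+\rho RB$, where
$\rho=1-\epsilon$ and the operator $R$ carries radiation from the panel
back to the panel. This operator has a nonnegative kernel, which is
symmetric by reciprocity, and $R1=1-\tau-\delta$. Its norm is therefore
at most $1$ on both bounded and square-integrable functions. It follows
that $\epsilon\le B\le1$ and $1-B=\rho(1-\rho R)^{-1}(\tau+\delta)$.
Using the two norm bounds and $\tau\le1$, I obtain
\begin{equation}
\int(1-B)\,\tau\le\frac{\rho}{\epsilon}
\left(\int\tau^2+\int\delta\right).
\label{B}
\end{equation}

I also need a bound on $S$ at each point. Given the track, a photon that
escapes upward on its first leg has the distribution $\lambda$
restricted to $t>L/\ell_0$, with mean $\mu$ at least $2/3$. One that
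escapes on a later leg from height $z$ has the density $p$ restricted to
$t>(L-z)/\ell_n$, with mean $\mu$ at least $\eta_*/2$. Hence
$S\le\eta_*\tau/2$. Writing $BS=S-(1-B)S$ and using Eqs.~(\ref{key}) and
(\ref{B}), I find
\begin{align}
\eta_*P-cF&\ge\int BS+\eta_*\int B\delta\nonumber\\
&\ge\left(\gamma-\frac{\eta_*\rho}{2\epsilon}\right)\int\tau^2
+\eta_*\left(\epsilon-\frac{\rho}{2\epsilon}\right)\int\delta .
\end{align}
If $\epsilon\ge7/8$, then
$\eta_*\rho/(2\epsilon)\le\eta_*/14=0.06063\ldots$, which is less than
$\gamma$. Both coefficients are positive, and the proof of
Eq.~(\ref{main}) is complete.

A weaker limit holds for any emissivity, and for a panel whose
temperature varies between $T_{\min}$ and $T_{\max}$. Both $P$ and
$P-cF$ are integrals of $B$ against nonnegative weights. The ratio
$1-\eta$ is therefore at least $B_{\min}/B_{\max}$ times its value for a
uniform black panel. This gives
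\begin{equation}
\eta<1-\epsilon\,(T_{\min}/T_{\max})^4\,(1-\eta_*).
\label{weak}
\end{equation}

\section{Parallel Fins}

To show that $\eta_*$ cannot be lowered, I use a rectangular cell with
two diffuse walls a unit distance apart and two perfect mirrors at the
ends. It is equivalent to an infinitely long slot. The result of Burdzy
and Tadi\'c \cite{burdzy} points to this example, and they also found
the square root of a logarithm that appears below. They treat a
semi-infinite strip with no absorbing floor, so I give a separate
derivation for the finite slot.

Let $\beta$ be the angle between a ray and the cross-sectional plane,
and let $\alpha$ be the angle of its projection from the vertical. Then
$\mu=\cos\beta\cos\alpha$. Every diffuse surface emits $\beta$ with
density $(2/\pi)\cos^2\beta$, independently of $\alpha$. Escape depends
only on the projected path. Since the mean of $\cos\beta$ is $\eta_*$,
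\begin{equation}
\eta=\eta_*\langle\cos\alpha\rangle .
\label{trough}
\end{equation}

Take a black panel. The vertical step $u$ between the walls has density
$\kappa(u)=\frac12(1+u^2)^{-3/2}$. Let $j(z)$ be the flux leaving a wall
at depth $z$ below the mouth, extended by $0$ for $z\le0$ and by $1$ for
$z\ge L$. It is the probability that this walk reaches $L$ before $0$.
Thus $j$ is nondecreasing and equals the convolution $\kappa*j$ on
$(0,L)$. By symmetry, the probability measure $\nu=dj$ has equal atoms
$j_0=\int_0^\infty\kappa j\,du$ at $0$ and $L$. A ray leaving with
$\cot|\alpha|=u$ comes from a depth uniformly distributed on $(0,u)$.
The escaping flux is then proportional to
$\kappa(u)\,du\int_0^uj$, and I call the total of this expression $Q$.

Define $G(u)=\frac12(\sqrt{1+u^2}-|u|)$ and $V=G*\nu$. The second
derivative of $G$ is $\kappa$ minus a unit point mass at $0$, so
$V'=\kappa*j-j$. Hence $V$ is constant on $[0,L]$, and two integrations
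by parts give $V(0)=Q$. Since $G$ decreases with $|u|$ and is at least
$\frac14(1+u^2)^{-1/2}$,
\begin{equation}
LQ=\int_0^LV\,dz\ge\int_0^LG\,du\ge\tfrac14\,{\rm arsinh}\,L .
\label{LQ}
\end{equation}

With the convention $G'(0)=0$, the function $G'*\nu$ is the mean of the
one-sided derivatives of $V$. It vanishes on $(0,L)$ and equals $-j_0/2$
at $L$. Because $G'$ is odd,
\begin{equation}
-\iint(z-z')\,G'(z-z')\,d\nu(z)\,d\nu(z')=Lj_0^2 .
\end{equation}
But $-uG'(u)=G(u)|u|/\sqrt{1+u^2}\le G(u)$, so
$Lj_0^2\le\int V\,d\nu=Q$.

In terms of $\alpha={\rm arccot}\,u$ we have
$\kappa=\frac12\sin^3\alpha$. The integral of $\kappa(1-\cos\alpha)$
from $u$ to infinity is $\frac14(1-\cos\alpha)^2$, which is at most
$\kappa(u)/2$. Exchanging the order of integration gives
\begin{equation}
1-\langle\cos\alpha\rangle\le\frac{1}{2Q}\int_0^\infty\kappa j\,du
=\frac{j_0}{2Q}\le\frac{1}{2\sqrt{LQ}} .
\end{equation}
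On a gray panel $\epsilon\le B\le1$, which can increase the left side by
at most a factor $1/\epsilon$. For a slot of width $w$,
Eqs.~(\ref{trough}) and (\ref{LQ}) now yield
\begin{equation}
\eta\ge\eta_*\left[1-\frac{1}{\epsilon\sqrt{{\rm arsinh}(L/w)}}\right].
\end{equation}
The right side tends to $\eta_*$ as the slot deepens. The constant in
Eq.~(\ref{main}) is therefore the best possible for each
$\epsilon\ge7/8$. A honeycomb confines the rays in both horizontal
directions, yet it can never exceed the limit set by plain parallel
plates.

\section{Conducting Fins}
\label{sec:cond}

Conduction along the fins breaks the random walk used above. The same
limit nevertheless holds in two common situations, for elementary
reasons.

The first is a set of parallel fins or louver blades of any constant
profile and tilt, treated as infinitely long. Equation~(\ref{trough})
rests only on the familiar reduction of a trough to its cross section
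\cite{winston}, and it makes no use of the temperatures. Thus
$\eta\le\eta_*$ for any amount of conduction.

The second is a closed radiator of any internal shape whose fins stay
reasonably warm. Suppose that all interior surfaces have emissivity at
least $\epsilon$ and temperatures between $T_{\min}$ and $T_{\max}$. The
radiance at the mouth then lies between
$r=\epsilon(T_{\min}/T_{\max})^4$ and $1$, in units of a black body at
$T_{\max}$. The quantity $cF-\eta_*P$ is largest if the radiance is $1$
for $\mu>\eta_*$ and $r$ otherwise, so
\begin{equation}
\frac{cF-\eta_*P}{A\sigma T_{\max}^4}
\le\frac{2-3\eta_*+(1-r)\eta_*^3}{3}.
\end{equation}
This is negative for $r\ge0.107$. With $\epsilon\ge7/8$ it is enough
that $T_{\min}\ge0.6\,T_{\max}$, or $168$~K for fins on a $280$~K panel.

\section{Ulysses}

Murphy's budget for Ulysses has $160\pm21$~W leaving a flat radiator on
a spacecraft of $345$~kg \cite{murphy}. If the panel is black and is
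covered by any closed fin pattern of the kind defined in the
Introduction, Eq.~(\ref{bracket}) confines the central estimate to
between $10.3$ and $13.1\acc$. This whole interval lies within the
reported $(12\pm3)\acc$ \cite{anderson98}, so his agreement does not
depend on the surface being smooth. The comparison is a weak test,
because the Ulysses fit was later found to be dominated by apparent gas
leaks \cite{anderson99}.

\section{Pioneer 10 and 11}

For the Pioneers, Murphy took $P=71$~W and $m=250$~kg, so that
$P/(mc)=9.47\acc$. His range of $6.3$ to $9.5\acc$ contains the reported
$8.5\acc$. With the same inputs, Eq.~(\ref{main}) gives
\begin{equation}
a_P<8.05\acc .
\end{equation}
This removes the upper $45\%$ of his range, including the reported
value. An isothermal panel with $\epsilon=0.8$ still gives less than
$8.4\acc$, by Eq.~(\ref{weak}). A closed black radiator that keeps at
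least half of its cooling capacity gives at most $7.4\acc$, by
Eq.~(\ref{trade}). The radio beam pushes in the opposite direction
\cite{anderson02}. If Murphy's $9$~W beam is taken as collimated, it
lowers each of these figures by $1.2\acc$.

The limit also bears on the extended Doppler record. Turyshev et al.\
\cite{turyshev} obtained their best fit, with a residual of $4.45$~mHz,
for efficiencies of $0.0144$ for the RTGs and $0.480$ for the
electronics. Their Table~III shows an almost equally good fit, at
$4.52$~mHz, with no RTG force and an electronics efficiency of $0.886$.
The second solution is in effect Murphy's hypothesis, and the Doppler
data alone do not reject it. Equation~(\ref{main}) shows that no
radiator in the class considered here attains that efficiency.

These comparisons concern central values. The differences between
$\eta_*$ and the required $0.886$ or $0.90$ are smaller than the
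observational errors, so they are not a statistical exclusion. Nor does
my result revise the finite-element value of $0.406$ for the electronics
as actually flown \cite{turyshev}, which lies well below the limit.

\section{Conclusions}

Upright, radiatively heated fins of equal height on a nearly black
isothermal panel have a recoil efficiency below $8/(3\pi)$, whatever
their layout, depth or specularity. Deep parallel plates approach this
value. The limit replaces the value $1$ used by Murphy and in the general
theory of thermal recoil, and it can be applied without a numerical
model of the radiator. I have not determined the best constant for
$\epsilon<7/8$. Nonparallel fins that are tilted, unequal in height, or
conducting also remain open outside the cases of Sec.~\ref{sec:cond}.

Equation~(\ref{bracket}) applies equally to the free molecular flow of a
gas from a reservoir into vacuum through a straight channel with diffuse
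or partly specular walls. When the walls are at the reservoir
temperature, the molecular speed is independent of the path, and the
paths are those of a closed black radiator. The specific impulse of such
a channel, for any cross section and length, therefore lies between $1$
and $4/\pi$ times that of a thin orifice.

\end{document}
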